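# Polynomially fast thermalization in an exponentially fragmented spin chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Balasubramanian, Han, Lake, Chen and Yang conjectured that an open spin chain whose largest Krylov sector is an exponentially small fraction of the Hilbert space needs exponential time to thermalize when one end is coupled to a bath. We disprove this with a translation invariant constraint of range five. Its local random circuit thermalizes in polynomial time from every initial state. We also prove a weaker statement that holds for all translation invariant constraints: exponential fragmentation forces the spectral gaps to be summable in the length of the chain. Finally, we give a finitely presented nonamenable group whose heat kernels have subexponentially small expansion.

## 1. Introduction

Two questions can be asked about any spin chain with a local kinetic constraint. How finely does the constraint split the Hilbert space? And how long does the chain remember its initial state once the constraint is broken at one site?

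The first question concerns the *Krylov sectors*, the minimal subspaces preserved by the allowed operations. Sala et al. [SRV+20] and Khemani, Hermele and Nandkishore [KHN20] found constraints for which even the largest sector is an exponentially small fraction of the whole space. Moudgalya and Motrunich [MM22] described this *fragmentation* through commutant algebras.

For the second question one depolarizes the last site of an open chain after each time step. Han, Chen and Lake [HCL26] proved that the pair-flip model then thermalizes exponentially slowly. Wang et al. [WBH+25] conjectured that this holds for every exponentially fragmented chain. They proved it for the $t$-$J_z$ model, for dipole conserving models and for constraints given by multiplication in a hyperbolic group. They also noted that it fails for periodic chains and for chains with a bath at both ends. Rubin [Rub26] added a class of constraints given by matrix products, including $\mathrm{SL}_3(\mathbb Z)$.

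Fraczyk and van Limbeek [FvL19] had shown that heat kernels on infinite groups are not uniform expanders. As explained in [WBH+25], for groups the conjecture asks for an exponential rate in that theorem.

The conjecture is plausible for a simple reason. Reading a random configuration from left to right gives a random walk on the set of sectors. In the standard examples some feature of this walk, such as the first letter of a reduced word, stabilizes exponentially fast, and the bath can hardly change it. In a counterexample *every* such feature must stabilize slowly, although the alphabet is finite and the rules are local.

We achieve this with a constraint in which $O(\log n)$ consecutive letters can act as an instruction to insert a letter at depth $n$. Such an instruction has only polynomially small probability. The inserted letter may itself be an instruction, which prevents incomplete instructions from freezing at the far end. The main difficulty is that a typical configuration already contains instructions at positive density. The one sent by the bath has to cross all of them while changing only $O(\log L)$ bits at any time, where $L$ is the length of the chain.

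Section 2 contains the definitions and a Poincaré inequality. Section 3 gives the counterexample (Theorem 3.2). In Section 4 we show that thermalization can never take linear time in an exponentially fragmented chain (Theorem 4.1), so the counterexample is optimal up to the degree of the polynomial. Section 5 treats groups (Theorem 5.1).

## 2. Preliminaries

### 2.1. Constrained chains with a boundary bath

Let $\Sigma$ be an alphabet with $d\ge2$ letters and put $V=\mathbb C^\Sigma$.

**Definition 2.1.** A *constraint of range $\rho$* is a group of unitaries on $V^{\otimes\rho}$, called *gates*. On $V^{\otimes L}$ the gates may act on any $\rho$ consecutive sites. There are no boundary terms. A *Krylov sector* is a minimal nonzero subspace invariant under all these operators, and $D_L$ is the largest dimension of a sector. The constraint is *exponentially fragmented* with rate $c>0$ if $D_L=O(e^{-cL}d^L)$.

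**Notation 2.2.** Write $\tau$ for the normalized trace and $\|x\|_2^2=\tau(x^*x)$. Let $\mathcal E_L$ be the channel that averages over the compact group generated by the gates. It is the orthogonal projection onto their commutant. Let $\mathcal N_L$ be the channel that replaces the last site by the maximally mixed state. We consider two choices for a time step $\mathcal T$.

- In the *sector dynamics*, $\mathcal T=\mathcal N_L\mathcal E_L$.
- In the *local dynamics*, $\mathcal T$ is the product, in any fixed order, of $\mathcal N_L$ and one copy of $\mathcal E_\rho$ for each window of $\rho$ consecutive sites. An averaged brickwork circuit is an example.

The *thermalization time* $t_{\rm th}(L)$ is the least $t$ such that $\|\mathcal T^t(\sigma)-d^{-L}1\|_1<1/2$ for every state $\sigma$. The *gap* $\gamma_L$ is defined by
$$1-\gamma_L=\sup\{\|\mathcal E_L(y\otimes1)\|_2^2:\ y\in\operatorname{End}(V^{\otimes (L-1)}),\ \tau(y)=0,\ \|y\|_2=1\}.\tag{2.1}$$
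Equivalently, $1-\gamma_L$ is the squared norm of $\mathcal N_L\mathcal E_L$ on traceless operators.

A *classical constraint* is given by a finite list of *moves* $p\leftrightarrow p'$ between words of equal length at most $\rho$, as in [BGKL24]. Applying moves to factors partitions each $\Sigma^L$ into classes. The gates are all unitaries that preserve the span of each class in $\Sigma^\rho$.

For $L\ge\rho$ the sectors are then the spans of the classes in $\Sigma^L$. The channel $\mathcal E_L$ measures the class and outputs the maximally mixed state on it. The number $\gamma_L$ is the spectral gap of the reversible Markov chain that the bath induces on the classes. The conductance $\Phi_L$ of this chain, called the expansion of the Krylov graph in [WBH+25], satisfies $\Phi_L\ge\gamma_L/2$ by Cheeger's inequality.

**Conjecture 2.3** ([WBH+25, §III]). *If a constraint is exponentially fragmented, then $\Phi_L$ is exponentially small and $t_{\rm th}(L)$ is at least exponentially large in $L$.*

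### 2.2. A Poincaré inequality

Give $\Sigma^L$ the uniform measure. For a graph with vertex set $\Sigma^L$ and a real function $f$, put
$$\mathcal D(f)=d^{-L}\sum_{\text{edges }ww'}(f(w)-f(w'))^2 .$$
The next lemma combines the martingale argument of Martinelli and Toninelli [MT19, §2] with canonical paths [JS89].

**Lemma 2.4.** *For $1\le k,j\le L$, let $B_{k,j}$ be an event depending only on the letters at positions in $(k,k+j]$. Suppose that*
$$\mathbb P(B_{k,j})\le\varepsilon_j,\qquad \sum_j\sqrt{j\varepsilon_j}\le\tfrac14 .$$
*Let $\mathcal V(w)\subset\Sigma^L$, for $w\in\Sigma^L$, be sets of size at most $A$, with each word lying in at most $A$ of them. Suppose that whenever $w\notin\bigcup_jB_{k,j}$ and $w'$ differs from $w$ only at position $k$, there is a path from $w$ to $w'$ inside $\mathcal V(w)$. Then*
$$\operatorname{Var}f\le4LA^2\,\mathcal D(f).$$

*Proof.* Removing from each $B_{k,j}$ the events with smaller $j$, we may assume that they are disjoint for fixed $k$. Let $\chi_k$ be the indicator of the complement of their union. Let $\mathcal F_k$ be generated by the first $\min(k,L)$ letters, and put
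$$\Delta_k=\mathbb E[f|\mathcal F_k]-\mathbb E[f|\mathcal F_{k-1}],\qquad\delta_k=\|\Delta_k\|_2 .$$
Thus $\operatorname{Var}f=\sum_k\delta_k^2$. Let $g_k$ be $f$ minus its average over the $k$th letter. Then $\mathbb E[g_k|\mathcal F_k]=\Delta_k$ and
$$\|\mathbb E[g_k|\mathcal F_{k+j}]-\Delta_k\|_2^2\le\sum_{k<i\le k+j}\delta_i^2 .$$
Since $B_{k,j}$ is $\mathcal F_{k+j}$-measurable and independent of $\mathcal F_k$,
$$\Big(1-\sum_j\mathbb P(B_{k,j})\Big)\Delta_k=\mathbb E[\chi_kg_k|\mathcal F_k]+\sum_j\mathbb E\big[1_{B_{k,j}}(\mathbb E[g_k|\mathcal F_{k+j}]-\Delta_k)\,\big|\,\mathcal F_k\big].$$
We have $\sum_j\varepsilon_j\le1/4$, so the conditional Cauchy–Schwarz inequality gives
$$\tfrac34\delta_k\le\|\chi_kg_k\|_2+\sum_j\sqrt{\varepsilon_j}\Big(\sum_{k<i\le k+j}\delta_i^2\Big)^{1/2}.$$
Take $\ell^2$-norms in $k$. The last term contributes at most $\frac14\sqrt{\operatorname{Var}f}$. Hence $\operatorname{Var}f\le4\sum_k\|\chi_kg_k\|_2^2$.

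A simple path in $\mathcal V(w)$ has fewer than $A$ edges. So $\chi_k(w)g_k(w)^2$ is at most $A$ times the sum of the squared increments of $f$ over the edges inside $\mathcal V(w)$. Summing over $w$ counts each edge at most $A$ times. ∎

## 3. A fragmented chain that thermalizes in polynomial time

### 3.1. The constraint and its sectors

**Definition 3.1.** The alphabet has $d=K+9$ letters:

- $K$ *separators*, one of which is called $s_0$;
- four *digits* $1,2,3,4$;
- five *instructions* $\circ,\mathsf a,\mathsf r,\mathsf p,\mathsf q$, of which $\circ$ is the *blank*.

Separators and digits are *data*. Digits and instructions are *marks*, and $m(w)$ is the number of marks in a word $w$.

For a data letter $y$ and $\mathsf e\in\{\mathsf p,\mathsf q\}$ we define the *payload* $\pi(y,\mathsf e)$. Put $\pi(y,\mathsf p)=y$. Let $\pi(y,\mathsf q)$ be $\mathsf a,\mathsf r,\mathsf p,\mathsf q$ for $y=1,2,3,4$ respectively, and the empty word $\varnothing$ if $y$ is a separator.

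The *rules* are the following, where $s$ is a separator, $i$ is a digit, $x,y$ are data and $\mathsf e\in\{\mathsf p,\mathsf q\}$:
$$\begin{aligned}
&\text{(R0)}&&\circ\leftrightarrow\varnothing;\\
&\text{(R1)}&& i\,\mathsf a\leftrightarrow(i+1)\ \ (i\le3),\qquad4\,\mathsf a\leftrightarrow\mathsf a\,1,\qquad s\,\mathsf a\leftrightarrow s\,1;\\
&\text{(R2)}&& i\,x\,\mathsf r\leftrightarrow x\,\mathsf r\,i,\qquad s\,x\,\mathsf r\leftrightarrow x\,s;\\
&\text{(R3)}&& y\,\mathsf e\,x\leftrightarrow\mathsf a\,x\,\mathsf r\,y\,\mathsf e;\\
&\text{(R4)}&& s\,y\,\mathsf e\leftrightarrow\pi(y,\mathsf e).
\end{aligned}$$
The *moves* are $\circ g\leftrightarrow g\circ$ for all $g\in\Sigma$, together with (R1)–(R4) with the shorter side padded on the right by blanks. They define a classical constraint of range five.

**Theorem 3.2.** *For every sufficiently large $K$ there is a constant $C$ such that, for all $L\ge5$:*

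1. *$D_L\le(3/4)^Ld^L$;*
2. *$\gamma_L\ge L^{-C}$, and $t_{\rm th}(L)\le L^C$ for both the sector dynamics and the local dynamics.*

*In particular, Conjecture 2.3 is false.*

Join two words of $\Sigma^L$ by an edge if they differ by one move or only in the last letter. The main estimate is that, for this graph,
$$\operatorname{Var}f\le L^{O(1)}\mathcal D(f).\tag{3.1}$$
Implied constants may depend on $K$. We prove (3.1) in Subsection 3.3.

*Proof of Theorem 3.2(2), assuming (3.1).* Consider the local dynamics, with factors $\Pi_1,\dots,\Pi_J$, where $J=L-3$. Every averaged gate dephases its window, so after one time step the state is diagonal. On diagonal operators each $\Pi_i$ averages over the cells of a partition of $\Sigma^L$. These cells have size at most $d^5$, and each edge lies in one of them. Therefore
$$\mathcal D(f)\le d^5\sum_i\|f-\Pi_if\|_2^2 .$$

Let $f$ have mean zero, and put $f_0=f$ and $f_i=\Pi_if_{i-1}$. Since the $\Pi_i$ are orthogonal projections,
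$$\|f-\Pi_if\|_2^2\le\|f-f_i\|_2^2\le J\sum_l\|f_l-f_{l-1}\|_2^2=J\big(\|f\|_2^2-\|\mathcal Tf\|_2^2\big).$$
With (3.1) this gives $\|\mathcal Tf\|_2^2\le(1-L^{-O(1)})\|f\|_2^2$. A probability density has $L^2$-norm at most $d^{L/2}$, so $t_{\rm th}(L)\le L^{O(1)}$.

For the sector dynamics use $f_1=\mathcal E_Lf$ and $f_2=\mathcal N_Lf_1$. The same estimate applies, because $f_1$ is fixed by every averaged gate. It also gives the bound on $\gamma_L$. ∎

To find conserved quantities, we read a word as a program acting on a stack of data. Let $\langle n\rangle$ be the expansion of $n\ge0$ in base four with digits $1,2,3,4$, most significant digit first. Thus $\langle0\rangle=\varnothing$, and every word of digits equals $\langle n\rangle$ for exactly one $n$.

**Definition 3.3.** Each letter $g$ defines a partial map $W\mapsto W\cdot g$ on data words:
$$\begin{gathered}
W\cdot x=Wx,\qquad W\cdot\circ=W,\\
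(Wi4^k)\cdot\mathsf a=W(i+1)1^k\ \ (i\le3),\qquad(Ws4^k)\cdot\mathsf a=Ws1^{k+1},\\
(Ws\langle n\rangle x)\cdot\mathsf r=Wxs\langle n\rangle,\\
(WXs\langle n\rangle y)\cdot\mathsf e=(W\cdot\pi(y,\mathsf e))\,X\qquad\text{if }|X|=n.
\end{gathered}$$
Here $4^k$ and $1^k$ denote repeated letters. In all other cases the map is undefined. The last line is a recursion on the length of the data word. Words act by composition, from left to right.

A word $w$ is *closed* if $\varnothing\cdot w$ is defined. Its *height* $h(w)$ is then the length of $\varnothing\cdot w$.

**Lemma 3.4.**

1. *The two sides of each rule define the same partial map.*
2. *Prefixes and products of closed words are closed, and $h$ is additive on products.*
3. *Evaluating $w$ involves at most $m(w)$ executions of $\mathsf p$ or $\mathsf q$, and destroys at most $2m(w)$ separators. In particular, $h(w)\ge|w|-3m(w)$ for closed $w$.*
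4. *For every $L$ there is $L'$ such that $s_0^{L'}w$ is closed whenever $|w|\le L$.*

*Proof.* (1) For (R0), (R1), (R2) and (R4) this is immediate from the definition. Both sides of (R3) are undefined on a word without separators. On $Ws\langle n\rangle$, the word $\mathsf a\,x\,\mathsf r$ produces $Wxs\langle n+1\rangle$. Applying the payload at depth $n+1$ in $Wx$ is the same as applying it at depth $n$ in $W$ and then appending $x$.

(2) If $W\cdot g$ is defined, then $(W'W)\cdot g=W'(W\cdot g)$.

(3) Count the digits present together with the marks still to be processed, including a pending payload. This number starts at $m(w)$ when the initial stack consists of separators. It never increases, and each execution of $\mathsf p$ or $\mathsf q$ lowers it. Only these executions destroy separators, and each destroys at most two. We only use (3) for such initial stacks, possibly empty.

(4) At most $L$ digits are ever present. So each of the at most $L$ executions of $\mathsf p$ or $\mathsf q$ removes or sets aside at most $4^{L+1}+L+2$ letters. For $L'$ large, the word acted on is always longer than this, and every operation is defined. ∎

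*Proof of Theorem 3.2(1).* By Lemma 3.4, the data word $s_0^{L'}\cdot w$ is constant on each class. Choose $w\in\Sigma^L$ uniformly, and condition on the positions and values of its $m$ marks. The course of the evaluation does not depend on which separators occur. So at least $L-3m$ separators of $w$ appear in the result, at positions fixed by the conditioning.

The conditional probability of any given result is therefore at most $K^{-\max(0,L-3m)}\le2^{3m-L}$. Hence, for $K\ge117$,
$$\frac{D_L}{d^L}\le\mathbb E\,2^{3m(w)-L}=\Big(\frac{K+72}{2K+18}\Big)^L\le\Big(\frac34\Big)^L.\qquad∎$$

### 3.2. Moving a carrier

A *derivation* is a sequence of words in which each arises from the previous one by applying a rule, in either direction, to a factor. Derivations preserve closedness and height.

Fix $s,y,\mathsf e$, and call $C_n=s\langle n\rangle y\,\mathsf e$ a *carrier* with *counter* $n$. By (R4), $C_0$ can be exchanged for its payload. By (R2), (R1) and (R3), a carrier crosses a data letter:
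$$xC_{n+1}\ \leftrightarrow\cdots\leftrightarrow\ s\langle n+1\rangle x\,\mathsf r\,y\,\mathsf e\ \leftrightarrow\cdots\leftrightarrow\ s\langle n\rangle\mathsf a\,x\,\mathsf r\,y\,\mathsf e\ \leftrightarrow\ C_nx.\tag{3.2}$$
No word in (3.2) is more than two letters longer than the first, and the last is no longer than the first.

A carrier could cross any closed word by first converting it to data. This would alter far too many letters for Lemma 2.4. We shall instead execute only the instructions that are in the way, and restore them once they have been crossed. The recursive treatment of rare defects is in the spirit of Gács's work on cellular automata [Gác01].

A nonempty closed word is *prime* if it has no proper nonempty closed suffix. Repeatedly removing the shortest nonempty closed suffix factors every closed word into primes. A prime is either a single data letter or ends with an instruction.

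**Notation 3.5.** Fix a word $v$, written at positions $1,\dots,|v|$, and write $s_0$ at all other positions of $\mathbb Z$. We identify a finite interval with the word on it. An interval is *heavy* if more than one eighth of its letters are marks. Let $Q$ be the union of the heavy intervals. It contains the position of every mark.

For $Z=\{z_1<\dots<z_p\}\subset\mathbb Z$ put
$$\ell(Z)=p+\sum_{i<p}\log_2(z_{i+1}-z_i).$$
A nonempty finite set $Z$ is a *witness* if $\ell(Z)\le36\,|Z\cap Q|$.

The number $\ell(Z)$ measures the cost of describing $Z$. We shall see that when marks are rare, all witnesses are cheap to describe.

**Proposition 3.6.** *Let $P$ be a prime interval that ends with an instruction.*

1. *There is a witness $Z$ with $\min Z=\min P$ and $\max Z=\max P$.*
2. *If $n\ge h(P)$, there is a derivation from $PC_n$ to $C_{n-h(P)}P$ through words of length at most $|PC_n|+2$. Each of these words is obtained from $P$ by replacing the letters at $Z\cup\{\min P\}$ by words, for some witness $Z\subset P$ with $\max Z=\max P$.*

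*Proof.* **Step 1: pictures.** For a nonempty interval $G$, put $\omega(G)=1$ if $G\subset Q$, and $\omega(G)=1+\log_2|G|$ otherwise. Put $\omega(\varnothing)=0$. This weight is monotone under inclusion. With $b(n)=|\langle n\rangle|+1$, we claim that
$$G\text{ closed},\quad h(G)\le n\quad\Longrightarrow\quad\omega(G)\le5b(n).\tag{3.3}$$
This is clear if $G\subset Q$. Otherwise choose a point of $G\setminus Q$. The two intervals joining it to the ends of $G$ are not heavy, so $m(G)\le(|G|+1)/8\le|G|/4$. Lemma 3.4(3) gives $|G|\le4n<4^{b(n)+1}$, which proves (3.3).

A *picture* of a word is a factorization
$$G_0U_0G_1U_1\cdots G_pU_p .$$
The *pieces* $G_i$ are disjoint closed subintervals of $P$, in their original order. The piece $G_0$ is a prefix of $P$, possibly empty, and the other pieces are nonempty. No piece contains the last position of $P$. The $U_i$ are arbitrary words, whose letters are called *loose*.

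Let $N$ be the number of positions of $P$ outside the pieces, and let $M\ge1$ be the number of marks of $P$ at those positions. Put
$$\Omega=\sum_{i\ge1}\omega(G_i),\qquad\kappa=\max_{i\ge1}\omega(G_i),$$
with $\kappa=0$ if $p=0$. The piece $G_0$ is not counted here. Our aim is to keep $N$ and $\Omega$ bounded by multiples of $M$.

**Step 2: two derivations.** We define two derivations by induction on $|P|$.

- $\operatorname{Run}(P)$ leads from $P$ to a word $P^*$, with a picture in which $G_0$ is empty and all loose letters are data.
- $\operatorname{Pass}(P)$ leads from $PC_n$ to $C_{n-h(P)}P$.

For a single data letter, Pass means (3.2). To *open* a prime $P_1$ at the right end of a piece means to apply $\operatorname{Run}(P_1)$ to it.

To perform $\operatorname{Run}(P)$, make the last letter of $P$ loose and call it *active*. The rest of $P$ is $G_0$. Then proceed as follows.

(a) If the active instruction is a blank, delete it and stop. Any other active instruction *reads* the letters on its left one at a time. It continues until it has read a word $i4^k$ with $i\le3$ or $s4^k$ (for $\mathsf a$), or a word $s\langle n\rangle x$ (for $\mathsf r,\mathsf p,\mathsf q$). Only loose letters are read. When a piece is reached, consider its last prime. Make it loose if it is a data letter, open it otherwise, and try again.

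(b) If the active instruction is $\mathsf a$ or $\mathsf r$, apply (R1) or (R2) until it disappears, and stop.

(c) Otherwise the instruction and the letters read form a carrier. It *flies* left while its counter is positive, crossing loose letters by (3.2). At a piece $G$ it crosses the primes of $G$ from right to left by Pass, for as long as its counter is positive and at least the height of the next prime.

If it halts before the left end of $G$, or if $G=G_0$, we say that $G$ is *cut*. The crossed part becomes a separate piece, and the uncrossed part takes the role of $G$. If the counter is still positive after a cut, the next prime has height greater than the counter, so it ends with an instruction. Open it and continue the flight.

(d) When the counter is zero, apply (R4). If the payload is an instruction, it becomes active and we return to (a). Otherwise stop.

Empty pieces other than $G_0$ are discarded. The whole word remains closed, so neither a reading nor a flight runs out of letters. Each of them terminates, because every opening decreases the total length of the pieces. There are only finitely many returns to (a), by the token count in Step 3.

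At the end all loose letters are data. All rules were applied to the right of the final $G_0$. So the suffix $P\setminus G_0$ has been transformed into a product of closed words, and is itself closed. Since $P$ is prime, the final $G_0$ is empty.

To perform $\operatorname{Pass}(P)$, first apply $\operatorname{Run}(P)$. Then move the carrier across $P^*$, using (3.2) for loose letters and Pass for the primes of each piece. Finally undo $\operatorname{Run}(P)$:
$$PC_n\ \to\ P^*C_n\ \to\ C_{n-h(P)}P^*\ \to\ C_{n-h(P)}P.\tag{3.4}$$
The carrier counts as loose letters in the first two phases. In the third phase the word is the carrier followed by a picture from $\operatorname{Run}(P)$.

It remains to specify the picture during a nested derivation on a prime $P_1$. We insert the picture of that derivation into the surrounding one. Let $G_0'$ be its initial piece.

- During an opening in a piece $G'P_1$, we regard $G'G_0'$ as one piece.
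- During a Pass in a piece $G'P_1G''$, we regard $G'$, $G_0'$ and $G''$ as separate pieces. If $P_1$ is a data letter, it is temporarily loose.

Only (3.2) can make the word longer than it was at the start of a Run or Pass, and only one instance of (3.2) is in progress at any time. This gives the length bound in (2).

**Step 3: tokens.** When a mark becomes loose in a Run, give it one token if it is a digit and two if it is an instruction. An instruction pays one token on becoming active. When a carrier is formed in (c), the digits of its counter pay their tokens as well. Thus a flight with initial counter $n$ has paid $b(n)$ tokens.

The remaining tokens suffice for all marks produced. The second token of $\mathsf a$ goes to the new digit, if there is one. The second token of $\mathsf q$ and the token of the digit $y$ go to the instruction $\pi(y,\mathsf q)$. Undoing a Run undoes its payments.

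Let $T$ be the number of tokens currently paid. Then $T\le2M$. A separator leaves the pieces only when an active instruction reads it, or when it is the one letter being crossed in (3.2). Each active instruction reads at most two separators. Hence
$$N\le M+2T+1\le6M.\tag{3.5}$$

**Step 4: weights.** We prove by induction on $|P|$ that
$$\Omega\le15T\ \text{ in every picture},\qquad\Omega+2\kappa\le15T\ \text{ in }P^*.\tag{3.6}$$

Consider a moment of $\operatorname{Run}(P)$. Let $\beta$ be the number of tokens paid so far outside nested derivations. Let $P_1,P_2,\dots$ be the primes that $\operatorname{Run}(P)$ has itself finished opening, and let $\Omega_i,\kappa_i,T_i$ be the quantities belonging to $P_i^*$.

Opening $P_i$ raises $\Omega$ by at most $\Omega_i$. A cut raises $\Omega$ by at most the weight of the crossed part. By (3.3), the first cuts of all flights together cost at most $5\beta$.

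Any later cut of a flight occurs in a piece of $P_i^*$, where $P_i$ is the prime opened after the preceding cut. Indeed, the counter was then smaller than $h(P_i)$. Such a cut costs at most $\min(5\beta,\kappa_i)$, and each $i$ is used at most once. Completed openings and cuts therefore contribute at most
$$5\beta+\sum_i\big(\Omega_i+\min(5\beta,\kappa_i)\big)\tag{3.7}$$
to $\Omega$.

An opening in progress adds only its own $\Omega$. A crossing of a piece in progress adds the $\Omega$ of the nested Pass and at most $\omega(G_0')+\omega(G'')$. The latter is at most $10\beta$ by (3.3). With (3.7) and the induction hypothesis, this gives $\Omega\le15T$ throughout $\operatorname{Run}(P)$.

Every piece of $P^*$ lies in a piece of some $P_i^*$ or in a part cut off from $G_0$. So $\kappa\le5\beta$, or $\kappa\le\kappa_j$ for some $j$. In the first case, bound each minimum in (3.7) by $\kappa_i$. In the second case, bound the $j$th minimum by $5\beta$ and the others by $\kappa_i$. Either way,
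$$\Omega+2\kappa\le15\beta+\sum_i(\Omega_i+2\kappa_i)\le15T .$$

The first and third phases of (3.4) use the pictures of $\operatorname{Run}(P)$. In the second phase, $G_0'$ and $G''$ lie in a piece of $P^*$. So $\Omega$ is at most $\Omega(P^*)+2\kappa(P^*)$ plus the $\Omega$ of the nested Pass. This proves (3.6). In particular, $\Omega\le30M$ in every picture.

**Step 5: witnesses.** Given one of these pictures, let $Z$ consist of

- the positions of $P$ outside the pieces,
- all positions of the pieces $G_i\subset Q$ with $i\ge1$, and
- the first position of every other piece $G_i$ with $i\ge1$.

Let $S$ be the total length of the pieces in the second item. Then $|Z\cap Q|\ge M+S$. By (3.5) and (3.6),
$$\ell(Z)\le N+S+\Omega\le36M+S .$$
So $Z$ is a witness, and $\max Z=\max P$.

The position following each piece belongs to $Z$. The pictured word is therefore obtained from $P$ by replacing the letters at $Z$ by words. The carrier in the third phase of (3.4) can be attached to the position $\min P$. This proves (2). For the picture of $P^*$ we have $\min Z=\min P$, which proves (1). ∎

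### 3.3. The spectral gap

**Lemma 3.7.** *For $j\in\mathbb Z$ and $t\ge0$, there are at most $4^t$ sets $Z$ with $\max Z=j$ and $\ell(Z)\le t$. If $K$ is sufficiently large and $v$ is a uniformly random word of any fixed length, then*
$$\mathbb P\big(\text{there is a witness }Z\text{ with }\max Z=j\text{ and }\ell(Z)\ge t\big)\le2^{-8t}.$$

*Proof.* Summing over the gaps of $Z$ gives
$$\sum_{\max Z=j}4^{-\ell(Z)}=\sum_{p\ge1}4^{-p}(\pi^2/6)^{p-1}<1.\tag{3.8}$$
This proves the first assertion.

Put $\theta=2\,(9/d)^{1/8}$. An interval of length $n$ is heavy with probability at most $\theta^n$, and disjoint intervals are independent.

Suppose that a finite set $Y$ lies in $Q$. A minimal cover of $Y$ by heavy intervals splits into two families of disjoint intervals, by taking alternate members. One family has total length at least $|Y|/2$, and each of its intervals meets $Y$. Assign each interval to its first point in $Y$. Since $n$ intervals of length $n$ contain a given point, a union bound gives, for small $\theta$,
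$$\mathbb P(Y\subset Q)\le\theta^{|Y|/4}\Big(1+\sum_{n\ge1}n\theta^{n/2}\Big)^{|Y|}\le\xi^{|Y|},\qquad\xi=2\theta^{1/4}.$$

A fixed set $Z$ is therefore a witness with probability at most $2^{|Z|}\xi^{\ell(Z)/36}$. Choose $K$ so large that $2\xi^{1/36}\le2^{-10}$. This probability is then at most $2^{-10\ell(Z)}$, and (3.8) finishes the proof. ∎

*Proof of (3.1).* The last $n$ letters of a word can be rewritten arbitrarily without touching the others. To make them all blank, change the last letter to a blank, move it to the left end of the window, and repeat. Reversing such a path writes any other word. In particular the graph is connected, so we may assume that $L$ is large.

Put $k_0=|\langle L\rangle|+5$. We apply Lemma 2.4. For $k>L-k_0$, take all $B_{k,j}$ empty. For $k\le L-k_0$, write
$$w=u\,g\,v\,z,\qquad|u|=k-1,\quad g\in\Sigma,\quad|z|=k_0 .$$

*The events.* For $j<L$, let $B_{k,j}$ be the event that the shortest prefix of $v$ that is not closed has length $j$. Suppose it occurs, and apply Notation 3.5 to $v_1\cdots v_j$.

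The word $s_0^{L'}v_1\cdots v_j$ is closed. Its last prime $P$ has length greater than $j$, since otherwise $v_1\cdots v_j$ would be a product of two closed words. Proposition 3.6(1) gives a witness $Z=\{z_1<\dots<z_p\}$ with $z_p=j$ and
$$j+1\le|P|\le\prod_{i<p}(1+z_{i+1}-z_i)\le2^{\ell(Z)}.$$
Hence $\mathbb P(B_{k,j})\le(j+1)^{-8}$ by Lemma 3.7.

Let $B_{k,L}$ be the event that $v$ has a witness $Z$ with $1\le\max Z\le|v|$ and $\ell(Z)\ge\log_2L$. Its probability is at most $L^{-7}$. The summability condition of Lemma 2.4 holds, because
$$\sum_{j\ge1}\sqrt j\,(j+1)^{-4}+L^{-3}<\tfrac14 .$$

*The paths.* Suppose that no $B_{k,j}$ occurs, so that $v$ is closed. Choose a carrier with payload $g$, or with empty payload if $g$ is a blank. Use (R4) or (R0) to create the carrier. Then cross the primes of $v$ by (3.2) and Proposition 3.6(2), read backwards. This gives a derivation
$$u\,g\,v\ \to\ u\,C_0\,v\ \to\ u\,v\,C_{h(v)}$$
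through words of length at most $L$.

Pad these words on the right with blanks to length $L$. Each step of the derivation is then realized by moves: apply the padded rule, and transport at most three blanks to or from the right end.

To change $g$ into $g'$, first rewrite $z$ as blanks and follow this path. The carrier now lies in the last $k_0+1$ positions, so we can rewrite it as a carrier for $g'$. Then follow the path for $g'$ backwards, and restore $z$.

*The count.* Let $\mathcal V(w)$ consist of the words of length $L$ that can be obtained from $w$ as follows.

1. Delete the last $k_0$ letters.
2. Choose a set $Z$ of positions, possibly empty, with $\ell(Z)\le\log_2L$, and at most two further positions. Replace the letters there by words of total length at most $\log_2L+k_0+2$.
3. Insert at most three blanks.
4. Append arbitrary letters until the length is $L$.

By Proposition 3.6(2), all the paths above stay in $\mathcal V(w)$. So do the paths that rewrite the last $k_0$ letters.

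By Lemma 3.7 there are at most $L^3+1$ choices of $Z$. Only $O(\log L)$ letters are deleted, replaced or added. So a complete record of the operation, including the old letters, the new letters and the lengths of the replacements, takes $L^{O(1)}$ values. Given the record, each of the two words determines the other. Lemma 2.4 thus applies with $A=L^{O(1)}$. This proves (3.1) and completes the proof of Theorem 3.2. ∎

**Remark 3.8.** The many separators serve to make marks rare. The resulting local dimension and the exponent $C$ are very large constants, independent of $L$. We have not tried to optimize them.

## 4. Memory at the far boundary

We now consider an arbitrary constraint, classical or quantum. Persistent autocorrelations at the end of a chain are known for particular fragmented models [MM22, Har24]. The next theorem derives a positive Mazur bound at the boundary from exponential fragmentation alone. Its proof adapts the entropy argument for nontriviality of the Poisson boundary [KV83].

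**Theorem 4.1.** *Suppose that a constraint is exponentially fragmented with rate $c$, and put $\lambda=(e^c-1)/(d^2-1)$. Then there is a traceless self-adjoint operator $x$ on the first site with $\|x\|_2=1$ and*
$$\|\mathcal E_L(x\otimes1)\|_2^2\ge\lambda\qquad\text{for all }L.$$
*Moreover $\sum_{L\ge2}\gamma_L\le\log(1/\lambda)$, and for the sector dynamics $\sum_{L\ge2}1/t_{\rm th}(L)\le2\log(1/\lambda)$.*

*Proof.* The same gates act on every window, so
$$\mathcal E_L=\mathcal E_L\circ(\mathcal E_{L-1}\otimes\mathrm{id})=\mathcal E_L\circ(\mathrm{id}\otimes\mathcal E_{L-1}).\tag{4.1}$$
Let $x_0=1,x_1,\dots,x_{d^2-1}$ be a self-adjoint orthonormal basis of $\operatorname{End}(V)$, and put $a_{i,L}=\|\mathcal E_L(x_i\otimes1)\|_2^2$. By (2.1) and the first identity in (4.1),
$$a_{i,L}\le(1-\gamma_L)\,a_{i,L-1}\qquad(i\ge1).\tag{4.2}$$

Maximally entangle each site $k$ with a reference system $R_k$, and apply $\mathcal E_L$ to the chain $X$. Let $I_L=I(R_1\cdots R_L:X)$ be the resulting quantum mutual information.

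Choose an orthonormal basis of the chain in which each vector lies in a sector. Measuring the references in the conjugate basis produces states on $X$ of rank at most $D_L$, whose average is maximally mixed. Data processing gives
$$I_L\ge\log(d^L/D_L)\ge cL-O(1).\tag{4.3}$$

The references are independent of each other, so the chain rule gives
$$I_L=I(R_1:X)+I(R_2\cdots R_L:XR_1).$$
The last term is at most $I_{L-1}$, by data processing and the second identity in (4.1).

The state of $R_1X$ has maximally mixed marginals. Its density with respect to $\tau$ is $\sigma=\sum_ix_i^{\mathsf T}\otimes\mathcal E_L(x_i\otimes1)$. By Jensen's inequality,
$$I_L-I_{L-1}\le I(R_1:X)=\tau(\sigma\log\sigma)\le\log\tau(\sigma^2)=\log\Big(1+\sum_{i\ge1}a_{i,L}\Big).$$

Each $a_{i,L}$ is nonincreasing in $L$. Comparison with (4.3) gives $\sum_{i\ge1}\lim_La_{i,L}\ge e^c-1$. So some $x=x_i$ has the first asserted property. For this $i$, (4.2) gives
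$$\lambda\le\prod_{L\ge2}(1-\gamma_L)\le\exp\Big(-\sum_{L\ge2}\gamma_L\Big).$$

Finally, $\mathcal N_L\mathcal E_L$ has a traceless self-adjoint eigenvector with eigenvalue $1-\gamma_L$. After scaling, it is the difference of two states with orthogonal supports. Applying the definition of $t_{\rm th}$ to these states gives $(1-\gamma_L)^{t_{\rm th}(L)}\le1/2$ whenever $t_{\rm th}(L)$ is finite. Hence $1/t_{\rm th}(L)\le2\gamma_L$. ∎

**Remark 4.2.** By Kronecker's lemma, the averages of $L\gamma_L$ tend to zero. So $t_{\rm th}(L)/L\to\infty$ along a set of lengths of density one. By Theorem 3.2, no superpolynomial lower bound holds in general. We do not determine the best exponent.

## 5. Heat kernels on nonamenable groups

Let $\Sigma$ be a finite symmetric generating set of a group $\Gamma$, containing the identity, and let $\mu$ be uniform on $\Sigma$. The fibres of the product map $\Sigma^L\to\Gamma$ have relative sizes $\mu^{*L}(g)$. By Kesten's criterion, they are all exponentially small exactly when $\Gamma$ is nonamenable.

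For $Y\subset\Gamma$, let $\partial Y$ be the set of $g\in Y$ with $g\Sigma\not\subset Y$. The heat kernel version of Conjecture 2.3 predicts sets of measure at most $1/2$ whose boundary has exponentially small relative measure. This also fails.

**Theorem 5.1.** *There are a finitely presented nonamenable group $\Gamma$, a generating set $\Sigma$ as above and a constant $C$ such that, for all large $L$,*
$$\mu^{*L}(\partial Y)\ge e^{-C\sqrt{L\log L}}\,\mu^{*L}(Y)\qquad\text{whenever }\mu^{*L}(Y)\le\tfrac12 .$$

*Proof.* **The group.** Let $X=\{0,1,2\}\times\{1,2,\dots\}$ and $o=(0,1)$. For $i=1,2$, let $t_i$ be the permutation
$$(0,n+1)\mapsto(0,n),\qquad(0,1)\mapsto(i,1),\qquad(i,n)\mapsto(i,n+1)$$
that fixes the remaining ray. Give $X$ the metric of the resulting Schreier graph.

The group $H=\langle t_1,t_2\rangle$ is Houghton's group of permutations that are eventually translations on each of the three rays. It is finitely presented [Bro87]. It acts doubly transitively, and its point stabilizers are isomorphic to $H$.

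Cornulier [Cor06, Thm. 1.1] proved that $W\wr_XH$ is finitely presented if $W$ and $H$ are finitely presented, the point stabilizers are finitely generated, and $H$ has finitely many orbits on $X^2$. So $\Gamma=F_2\wr_XH$ is finitely presented. It contains $F_2$ and is therefore nonamenable.

The group $\Gamma$ acts faithfully on the right of $X\times F_2$. The $t_i$ act on the first coordinate. The free generators $a_1,a_2$ act by $(o,z)\mapsto(o,za_i)$ and fix all other points. Take
$$\Sigma=\{1,t_1^{\pm1},t_2^{\pm1},a_1^{\pm1},a_2^{\pm1}\}.$$
Write $(x,z)g=(xg,zg_x)$. The *support* of $g$ is the set of $x$ with $xg\ne x$ or $g_x\ne1$.

**Short conjugates.** The commutator $t_1t_2t_1^{-1}t_2^{-1}$ transposes $(0,1)$ and $(0,2)$. A transposition of $o$ with a point at distance $R$ is a product of $O(R)$ consecutive translates of this one along a line. It therefore has word length $O(R)$. Consequently an element has word length $O(R)$ if its support has bounded size, lies within distance $R$ of $o$, and all its labels $g_x$ have length at most $R$.

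Each commutator $c=(g'g)^{-1}gg'$ of two letters has finite support. Let $X_0$ be the union of these supports. For a word $v$, the element $v^{-1}cv$ is supported on $(\operatorname{supp}c)v$, with labels $v_x^{-1}c_xv_{xc}$. Hence
$$|v^{-1}cv|=O\Big(1+\max_{x\in X_0}\big(\operatorname{dist}(o,xv)+|v_x|\big)\Big).\tag{5.1}$$

Follow a point $x\in X_0$ under a uniformly random word. Let $\eta_n$ be its distance from $o$ after $n$ letters, taken with a negative sign on ray $0$. Let $V_n$ count its visits to $o$ before time $n$. Both $\eta_n$ and $|\eta_n|-\frac49V_n$ are martingales with increments bounded by one. Also $|v_x|\le V_{|v|}$.

Azuma's inequality and (5.1) now give $k_0=O(\sqrt{L\log L})$ with the following property. For a random word $v$ of any fixed length at most $L$, with probability at least $1-L^{-4}$, all the elements $v^{-1}cv$ have length at most $k_0$. Call such a word *good*.

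**The paths.** Join two words of $\Sigma^L$ if they have the same product or differ only in the last letter. The identity letter plays the role of the blank, so any final segment can be rewritten without touching the rest. This handles the positions $k>L-k_0$ in Lemma 2.4.

For $k\le L-k_0$, write $w=ugvz$ with $|u|=k-1$ and $|z|=k_0$. Let $B_{k,L}$ be the event that some suffix of $v$ is not good, and let the other events be empty. Then $\mathbb P(B_{k,L})\le L^{-3}$.

Outside this event we can move $g$ across $v$ one letter at a time. If $v=v'g'v''$, then
$$u\,v'\,g\,g'\,v''\,1^{k_0}\qquad\text{and}\qquad u\,v'\,g'\,g\,v''\,z'$$
have the same product, where $z'$ is a word of length $k_0$ representing $(v'')^{-1}cv''$. After each exchange, rewrite $z'$ as $1^{k_0}$. When $g$ reaches position $L-k_0$, replace it by the desired letter, move that letter back, and restore $z$.

Every word on this path arises from $w$ by moving and changing one letter and rewriting the last $k_0$ letters. So Lemma 2.4 applies with $A\le L^29^{k_0+1}$ and gives
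$$\operatorname{Var}f\le e^{O(\sqrt{L\log L})}\,\mathcal D(f).$$

Let $f(w)$ indicate that the product of $w$ lies in $Y$. Then $\operatorname{Var}f\ge\mu^{*L}(Y)/2$. If $\zeta\in\Gamma$ and $g,g'\in\Sigma$ are such that exactly one of $\zeta g,\zeta g'$ lies in $Y$, then one of $\zeta,\zeta g,\zeta g'$ lies in $\partial Y$. Since $\mu^{*(L-1)}\le9\mu^{*L}$, it follows that $\mathcal D(f)=O(\mu^{*L}(\partial Y))$. This proves the theorem. ∎
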